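\documentclass[10pt,a4paper,twoside,reqno]{amsart}
\usepackage[a4paper,top=3cm,bottom=3cm,inner=2.5cm,outer=2.5cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rex}[thm]{Running Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\co}{\colon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\bxt}{\boxtimes}
\newcommand{\ca}{\mathcal}
\newcommand{\dc}{\mathbb}
\newcommand{\dcC}{\mathbb{C}}
\newcommand{\dcD}{\mathbb{D}}
\newcommand{\Nec}{\mathcal{N}}
\newcommand{\Bim}{\mathbb{B}\mathsf{im}}
\newcommand{\Mnd}{\mathsf{Mnd}}
\newcommand{\Set}{\mathsf{Set}}
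\newcommand{\Span}{\mathbb{S}\mathsf{pan}}
\newcommand{\Seq}{\mathbb{S}\mathsf{eq}^{\mathcal{W}}_{\mathcal{V}}}
\newcommand{\tor}{\relbar\joinrel\mapstochar\joinrel\rightarrow}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Commuting tensor products of monads and bimodules]{Commuting tensor products of monads and bimodules: existence, closure and necessary hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gambino, Garner and Vasilakopoulou showed that the monads and bimodules in a symmetric normal oplax monoidal closed double category, subject to eight further assumptions, form a symmetric oplax monoidal double category. We construct the oplax monoidal structure assuming only that the given tensor product and unit preserve horizontal identities, and that two kinds of local sifted colimit exist and are preserved by composition and tensor. We determine exactly which classes of colimits suffice, and show that the other hypotheses cannot be omitted. We also prove that closure passes to bimodules. As applications, we obtain closed double categories of symmetric, affine, relevant and cartesian multicategories, and tensor products of internal categories and profunctors.
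\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Context, aims and motivation}
A commuting tensor product describes two algebraic structures on one object, each acting by homomorphisms of the other. The basic examples are Freyd's tensor product of algebraic theories~\cite{Freyd} and the Boardman--Vogt tensor product of operads~\cite{BV}. Garner and L\'opez Franco~\cite{GL} treated both within a theory of normal duoidal categories, and Dwyer and Hess~\cite{DH} extended the second to operad bimodules.

The most general result that we know is due to Gambino, Garner and Vasilakopoulou~\cite[Theorem~5.4.2]{GGV}. They start from a double category $\dcC$ with an oplax monoidal structure $(\bxt,I)$, which comes with comparison cells
\begin{equation}\label{eq:intro}
\xi\co (y\circ x)\bxt(y'\circ x')\to(y\bxt y')\circ(x\bxt x'),\qquad
\upsilon\co\id_A\bxt\id_B\to\id_{A\bxt B},\qquad \iota\co I_1\to\id_I .
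\end{equation}
They assume that this structure is symmetric, closed and normal. They also impose eight conditions, concerning fibrancy, limits, tabulators, free monads and colimits, which we recall in Table~\ref{tab:old}. They conclude that the double category $\Bim(\dcC)$ of monads and bimodules is symmetric oplax monoidal under a commuting tensor product.

This theorem raises three questions. First, the commuting tensor product is a colimit, but its associativity is proved using internal homs, limits and normality. Which hypotheses are really needed? Secondly, the theorem assumes a normal closed structure and asserts neither property of $\Bim(\dcC)$. Is closure inherited, and are there hypotheses which reproduce themselves? Thirdly, the application to cartesian, affine and relevant multicategories is proposed in~\cite{GGV} but not carried out. Does it hold? Our aim is to answer these questions.

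\subsection*{Main results}
We call an oplax monoidal structure \emph{unitary} if $\upsilon$ and $\iota$ in~\eqref{eq:intro} are invertible. This is weaker than normality, which also requires $A\bxt(-)$ and $(-)\bxt A$ to preserve horizontal composition. We write $\Nec$ for the opposite of the category of necklaces~\cite{DS}, which is a countable sifted category.

Our first main result is Theorem~\ref{thm:main}. Let $\dcC$ be unitary oplax monoidal, with local reflexive coequalisers and local $\Nec$-colimits which are stable and are preserved by $\bxt$ in each variable. Then $\Bim(\dcC)$ is oplax monoidal under the commuting tensor product, and satisfies the same hypotheses. No closure, normality, symmetry, fibrancy, limits or free monads are assumed. The tensor product of monads is
\begin{equation}\label{eq:formula}
a\otimes b=\colim_{(n_1,\dots,n_k)\in\Nec}\ (a^{\circ n_1}\bxt b^{\circ n_1})\circ\dots\circ(a^{\circ n_k}\bxt b^{\circ n_k}).
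\end{equation}

Our second main result, Theorem~\ref{thm:closed}, says that $\Bim(\dcC)$ is closed whenever $\dcC$ is also closed, fibrant and has the limits used in~\cite{GGV}. The argument gives a variant without $\Nec$-colimits, Theorem~\ref{thm:strengthened}, which contains~\cite[Theorem~5.4.2]{GGV}: it weakens normal to unitary, omits one of the eight conditions, and adds closure to the conclusion.

Our third main result, Theorem~\ref{thm:optimal}, shows that the choice of colimits is optimal. A class of colimits containing reflexive coequalisers can serve as the hypothesis of Theorem~\ref{thm:main} if and only if it generates $\Nec$-colimits. Preservation by $\bxt$ cannot be omitted, even for symmetric normal structures satisfying all eight conditions (Proposition~\ref{prop:dihedral}). In the closed case, unitarity is necessary as soon as the free monad functors reflect isomorphisms (Proposition~\ref{prop:unitary-necessary}).

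We give two applications. Theorem~\ref{thm:internal} constructs tensor products of internal categories and profunctors from bases which need not be normal. Theorem~\ref{thm:multicats} shows that symmetric, affine, relevant and cartesian multicategories, with their bimodules, form symmetric oplax monoidal closed double categories. In the symmetric case closure is stated in~\cite{GGV}, but is derived there from a theorem which does not assert it; see Remark~\ref{rmk:closure}.

\subsection*{Technical aspects}
We describe a commuting multimorphism by a single cell $a\bxt b\to c$ which is multiplicative for a convolution product. This makes sense for any oplax double functor in place of $\bxt$, and we call such a cell a measuring. The idea comes from Sweedler's measurings of algebras; see~\cite{AJ,AV}, and see~\cite{SS} for the functor on monoids induced by an oplax monoidal left adjoint. Associativity of $\otimes$ then amounts to the closure of universal measurings under composition.

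Necklace colimits go back to Dugger and Spivak~\cite{DS}. Lowen and Mertens~\cite{LM} associate a diagram on $\Nec$ to a strongly unital oplax monoidal functor, as we do in Lemma~\ref{lem:diagram}. Barkan and Steinebrunner~\cite{BS} use necklaces to compute Segalification. In their introduction they display~\eqref{eq:formula} for one-coloured $\infty$-operads, deferring its proof. We use these ideas to show that the universal property of the colimit survives the application of a further oplax double functor (Proposition~\ref{prop:necklace}), which is what replaces closure.

Our coequaliser for the tensor product of bimodules is the one in~\cite{DH,GGV}. The internal hom of monads adapts that of~\cite{GGV}. For bimodules over one-object operads, a closure result was obtained in~\cite{DH} using divided powers.

\subsection*{Outline}
Section~\ref{sec:prelim} introduces measurings. Sections~\ref{sec:monads} and~\ref{sec:bimodules} construct the tensor product on monads and on bimodules. Section~\ref{sec:closure} treats closure, Section~\ref{sec:necessity} the necessity of the hypotheses, and Section~\ref{sec:applications} the applications.

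\section{Monads, bimodules and measurings in double categories}\label{sec:prelim}

\subsection{Oplax monoidal double categories}
Our notation follows~\cite{GGV}. A double category $\dcC$ has a category $\dcC_0$ of objects and vertical maps, a category $\dcC_1$ of horizontal maps and cells, and hom-categories $\dcC[A,B]$ of horizontal maps $A\tor B$ and globular cells. All are locally small. A cell is \emph{over} $(f,g)$ if its vertical sides are $f$ and $g$, and over $f$ if both are $f$. We write $\circ$ for horizontal and $\cdot$ for vertical composition, and suppress the associativity and unit constraints of $\circ$.

An oplax double functor $F$ has natural globular cells $\xi\co F(y\circ x)\to Fy\circ Fx$ and $\upsilon\co F(\id_A)\to\id_{FA}$, which are coassociative and counital. We also write $\xi$ for its iterates. We call $F$ \emph{unitary} if $\upsilon$ is invertible. A vertical transformation $\theta\co F\Rightarrow G$ consists of natural families of vertical maps $\theta_A$ and cells $\theta_x$ commuting with $\xi$ and $\upsilon$.

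\begin{defi}\label{def:monoidal}
An \emph{oplax monoidal structure} on $\dcC$ consists of oplax double functors $\bxt\co\dcC\times\dcC\to\dcC$ and $I\co\mathbf{1}\to\dcC$, with invertible vertical transformations for associativity and unitality satisfying the pentagon and triangle axioms~\cite{GGV1}. Braidings and symmetries are defined in the same way. We write $I$ and $I_1$ for the units of $\dcC_0$ and $\dcC_1$. The structure is
\begin{itemize}
\item \emph{unitary} if $\bxt$ and $I$ are unitary;
\item \emph{normal} if it is unitary and all $A\bxt(-)$ and $(-)\bxt A$ are pseudo double functors;
\item \emph{left closed} if each $(-)\bxt B$ on $\dcC_0$ and each $(-)\bxt y$ on $\dcC_1$ has a right adjoint, written $\langle B,-\rangle$ and $\langle y,-\rangle$, and the source and target functors strictly preserve these homs and their evaluation maps.
\end{itemize}
In the symmetric case we say \emph{closed} for left closed.
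\end{defi}

\begin{rex}\label{rex:spans}
Let $\ca{E}$ have pullbacks, and let $\Span(\ca{E})$ be its double category of spans. Any functor between categories with pullbacks induces a unitary oplax double functor on spans, with $\xi$ the comparison map into the pullback. This construction respects composition, products and natural transformations. Hence every monoidal structure on $\ca{E}$ makes $\Span(\ca{E})$ unitary oplax monoidal. It is normal only if tensoring with each object preserves pullbacks. This fails for abelian groups, since $\mathbb{Z}/2\otimes(-)$ does not preserve monomorphisms.
\end{rex}

\subsection{Local colimits and bimodules}
A colimit $x=\colim x_j$ in $\dcC[A,B]$ is \emph{strong} if, for all $f$, $g$ and $z$, cells $x\to z$ over $(f,g)$ correspond bijectively to cocones of cells $x_j\to z$ over $(f,g)$. Recall that $\dcC$ is \emph{fibrant} if $\dcC_1\to\dcC_0\times\dcC_0$ is a fibration, or equivalently an opfibration~\cite[Theorem~4.1]{Shulman}. In that case every local colimit is strong, since cells over $(f,g)$ into $z$ are globular cells into a cartesian lift of $z$. Local limits are then strong in the dual sense.

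\begin{defi}
We say that $\dcC$ has \emph{stable local $\ca{J}$-colimits} if its hom-categories have strong $\ca{J}$-colimits, and these are preserved by horizontal composition on either side. An oplax double functor \emph{preserves} them if it sends them to strong colimits.
\end{defi}

For fibrant $\dcC$ this is the notion used in~\cite{GGV}. A \emph{monad} $a$ on $A$ is a monoid $(a,\mu,\eta)$ in $\dcC[A,A]$, and a \emph{monad map} is a cell over some $f$ preserving $\mu$ and $\eta$. They form a category $\Mnd(\dcC)$, with fibres $\Mnd_A(\dcC)$. We write $\Delta_A$ for the monad $\id_A$. A \emph{bimodule} $p\co a\tor b$ is a horizontal map with commuting actions $\lambda\co b\circ p\to p$ and $\rho\co p\circ a\to p$. We combine these into $\nu\co b\circ p\circ a\to p$.

If $\dcC$ has stable local reflexive coequalisers, then monads, monad maps, bimodules and equivariant cells form a double category $\Bim(\dcC)$; see~\cite[\S11]{Shulman} and~\cite[\S2.3]{GGV}. Composition is given by the coequaliser $e\co q\circ p\to q\bullet p$ of the two maps $q\circ b\circ p\rightrightarrows q\circ p$. On cells it is determined by $(\theta'\bullet\theta)\cdot e=e\cdot(\theta'\circ\theta)$, which makes sense because $e$ is strong. The identity bimodule $\id_a$ is $a$ itself. Stable local colimits of any shape in $\dcC$ give stable local colimits in $\Bim(\dcC)$, computed on underlying horizontal maps.

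\subsection{Convolution and measurings}
Let $F\co\dcC\to\dcD$ be oplax and let $c$ be a monad on $C$ in $\dcD$. For horizontally composable cells $u\co Fy\to c$ and $v\co Fx\to c$, with $y\circ x$ defined, and for $f\co FA\to C$, put
\[
u*v=\mu\cdot(u\circ v)\cdot\xi\co F(y\circ x)\to c,\qquad
\epsilon_f=\eta\cdot\id_f\cdot\upsilon\co F(\id_A)\to c .
\]
If one of $u,v$ takes values in a bimodule, we use the action in place of $\mu$. The axioms for $F$ show that this \emph{convolution} is associative, that the $\epsilon_f$ are units for it, and that
\begin{equation}\label{eq:conv-natural}
(u\cdot Fs)*(v\cdot Ft)=(u*v)\cdot F(s\circ t).
\end{equation}
Convolution and its units are preserved by postcomposition with monad maps and bimodule cells, and by precomposition with vertical transformations. For a composite $GF$ we have
\begin{equation}\label{eq:conv-composite}
u*_{GF}v=(u*_Gv)\cdot G\xi^F,\qquad \epsilon^{GF}_f=\epsilon^G_f\cdot G\upsilon^F .
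\end{equation}

\begin{defi}\label{def:measuring}
An \emph{$F$-measuring} $\phi\co a\to c$, from a monad in $\dcC$ to a monad in $\dcD$, is a cell $\phi\co Fa\to c$ over some $f$ such that
\[
\phi\cdot F\mu=\phi*\phi,\qquad \phi\cdot F\eta=\epsilon_f .
\]
Let $\phi\co a\to c$ and $\psi\co b\to d$ be $F$-measurings over $f$ and $g$, and let $p\co a\tor b$ and $r\co c\tor d$ be bimodules. An \emph{$F$-measuring $p\to r$ over $(\phi,\psi)$} is a cell $\theta\co Fp\to r$ over $(f,g)$ such that
\[
\theta\cdot F\lambda=\psi*\theta,\qquad\theta\cdot F\rho=\theta*\phi ,
\]
or equivalently $\theta\cdot F\nu=\psi*\theta*\phi$.
\end{defi}

For $F=1$ these are the monad maps and the bimodule cells. By~\eqref{eq:conv-natural} and~\eqref{eq:conv-composite}, an $F$-measuring $\phi$ followed by a $G$-measuring $\chi$ gives a $GF$-measuring $\chi\cdot G\phi$, both for monads and for bimodules.

\begin{defi}\label{def:universal}
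Let $\pi\co a\to t$ be an $F$-measuring over the identity of $FA$.
\begin{enumerate}[(i)]
\item We call $\pi$ \emph{$G$-universal} if, for every $d$, the map $\chi\mapsto\chi\cdot G\pi$ is a bijection from $G$-measurings $t\to d$ to $GF$-measurings $a\to d$. We call it \emph{universal} if this holds for $G=1$.
\item We call $\pi$ \emph{generating} if two cells $l_1,l_2\co t\to z$ with the same boundary are equal whenever the class of globular cells $u$ into $t$ with $l_1\cdot u=l_2\cdot u$ contains $\eta$ and $\pi$ and is closed under $(u,v)\mapsto\mu\cdot(u\circ v)$.
\end{enumerate}
\end{defi}

Universal measurings are unique up to a unique globular isomorphism of monads. The $F$-measurings out of $\Delta_A$ are exactly the cells $\epsilon_f$, so $\upsilon$ is a universal measuring $\Delta_A\to\Delta_{FA}$. It is trivially generating.

\subsection{Measurings and commutativity}
The next lemma explains why a universal $\bxt$-measuring deserves to be called a commuting tensor product.

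\begin{lem}\label{lem:commuting}
Let $K\co\dc{A}\times\dc{B}\to\dcD$ be oplax, and let $a$ and $b$ be monads on $A$ and $B$.
\begin{enumerate}[(i)]
\item Putting $\phi_1=\phi\cdot K(1,\eta)$ and $\phi_2=\phi\cdot K(\eta,1)$ gives a bijection between $K$-measurings $\phi\co(a,b)\to c$ over $f$, and pairs of $K$-measurings $\phi_1\co(a,\Delta_B)\to c$, $\phi_2\co(\Delta_A,b)\to c$ over $f$ such that $\phi_1*\phi_2=\phi_2*\phi_1$ as cells $K(a,b)\to c$. The inverse is $\phi=\phi_1*\phi_2$.
\item A cell $\theta\co K(p,q)\to r$ with the appropriate boundary is a measuring over $(\phi,\psi)$ if and only if
\begin{gather*}
\theta\cdot K(\lambda,1)=\psi_1*\theta,\qquad\theta\cdot K(\rho,1)=\theta*\phi_1,\\
\theta\cdot K(1,\lambda)=\psi_2*\theta,\qquad\theta\cdot K(1,\rho)=\theta*\phi_2 .
\end{gather*}
\end{enumerate}
\end{lem}

\begin{proof}
(i) The cells $\phi_1,\phi_2$ are measurings because $\eta$ is a monad map. By~\eqref{eq:conv-natural},
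\[
\phi_1*\phi_2=(\phi*\phi)\cdot K(1\circ\eta,\eta\circ1)=\phi\cdot K(\mu,\mu)\cdot K(1\circ\eta,\eta\circ1)=\phi ,
\]
and likewise $\phi_2*\phi_1=\phi$. Conversely, given a commuting pair, put $\phi=\phi_1*\phi_2$. Its restrictions along $K(1,\eta)$, $K(\eta,1)$ and $K(\eta,\eta)$ are $\phi_1*\epsilon_f=\phi_1$, $\epsilon_f*\phi_2=\phi_2$ and $\epsilon_f$. Moreover,
\[
\phi*\phi=\phi_1*\phi_2*\phi_1*\phi_2=\phi_1*\phi_1*\phi_2*\phi_2=(\phi_1\cdot K(\mu,1))*(\phi_2\cdot K(1,\mu))=\phi\cdot K(\mu,\mu).
\]

(ii) The four equations follow from the two in Definition~\ref{def:measuring} by precomposing with units. Conversely, they give
\[
\theta\cdot K(\rho,\rho)=(\theta*\phi_2)\cdot K(\rho,1)=(\theta\cdot K(\rho,1))*\phi_2=\theta*\phi_1*\phi_2=\theta*\phi ,
\]
and similarly for $\lambda$.
\end{proof}

Suppose that $K=\bxt$ is normal. Then $a\bxt\id_B$ and $\id_A\bxt b$ are monads, and $\phi_1,\phi_2$ are monad maps out of them. So the lemma identifies $\bxt$-measurings with the binary commuting multimorphisms of~\cite[Definitions~4.1.2 and~5.1.2]{GGV}. The tensor products constructed below therefore agree with the ones defined there.

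\subsection{Overview of assumptions}
We use three assumptions on an oplax monoidal double category $\dcC$. The category $\Nec$ is defined in the next section.
\begin{itemize}
\item[(U)] The oplax monoidal structure is unitary.
\item[(N)] $\dcC$ has stable local $\Nec$-colimits, preserved by $\bxt$ in each variable.
\item[(R)] $\dcC$ has stable local reflexive coequalisers, preserved by $\bxt$ in each variable.
\end{itemize}
Both shapes are sifted, so $\bxt$ then preserves these colimits jointly. Table~\ref{tab:old} recalls the conditions of~\cite{GGV}. Conditions (I)--(VII) play no part before Section~\ref{sec:closure}.

\begin{table}[htb]
\caption{The conditions of~\cite{GGV}, imposed in addition to symmetry, normality and closure.}\label{tab:old}
\begin{tabular}{|rl|rl|}
\hline
(I) & fibrancy & (V) & free monads on objects of each $\dcC[A,A]$\\
(II) & finite coproducts in each $\Mnd_A(\dcC)$ & (VI) & coequalisers in each $\Mnd_A(\dcC)$\\
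(III) & equalisers in $\dcC_0$ & (VII) & local equalisers\\
(IV) & a right adjoint $T$ to $\id\co\dcC_0\to\dcC_1$ & (VIII) & stable local reflexive coequalisers\\
\hline
\end{tabular}
\end{table}

\section{The commuting tensor product of monads}\label{sec:monads}

\subsection{Necklaces}
Let $\mathbf{\Delta}_+$ be the category of finite ordinals and monotone maps, with ordinal sum.

\begin{defi}
An object of $\Nec$ is a finite ordinal partitioned into non-empty intervals, called \emph{beads}. We denote it by the list $(n_1,\dots,n_k)$ of their sizes, where $k\geq0$. A morphism is a monotone map which sends elements of distinct beads into distinct beads. Concatenation $S+T$ makes $\Nec$ a strict monoidal category with unit $\varnothing$.
\end{defi}

Under the duality between ordinals and intervals, this is the opposite of the category of necklaces as described in~\cite[Proposition~3.4]{LM}. The next two lemmas belong to the theory developed in~\cite{DS,LM}, and we prove them in the form that we need.

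\begin{lem}
The category $\Nec$ is sifted.
\end{lem}

\begin{proof}
We must show that, for all $S$ and $T$, the category of cospans $S\to V\leftarrow T$ is connected. Call a cospan a \emph{shuffle} if $V$ has singleton beads and $S\sqcup T\to V$ is bijective. Shuffles exist.

Any cospan maps to one in which $V$ has singleton beads, by the identity map of the underlying ordinal. Given a cospan of that kind, choose a linear order on $S\sqcup T$ which extends those of $S$ and $T$ and makes $S\sqcup T\to V$ monotone. Let $W'$ be this ordered set with the non-empty fibres over $V$ as beads, and let $W$ be the same ordered set with singleton beads. Then $V\leftarrow W'\to W$ are morphisms of cospans, and $W$ is a shuffle.

Suppose that two shuffles differ by transposing adjacent elements $s\in S$ and $t\in T$. Both arise by this construction from the cospan in which $s$ and $t$ are identified, so they are connected. Any two shuffles are related by such transpositions.
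\end{proof}

\begin{lem}\label{lem:diagram}
Let $(\ca{M},\circ)$ be a monoidal category and $X\co\mathbf{\Delta}_+\to\ca{M}$ an oplax monoidal functor with invertible counit. Then $(n_1,\dots,n_k)\mapsto X(n_1)\circ\dots\circ X(n_k)$ underlies a strong monoidal functor $X\co\Nec\to\ca{M}$.
\end{lem}

\begin{proof}
Use the counit to identify $X(0)$ with the unit of $\ca{M}$. For a decomposition $P$ of an ordinal into consecutive, possibly empty, intervals $P_1,\dots,P_k$, put $X_P=X(P_1)\circ\dots\circ X(P_k)$. Empty intervals make no difference to $X_P$. Say that $Q$ \emph{refines} $P$ if each non-empty interval of $Q$ lies in one of $P$. Iterated comultiplication then gives $\xi_{P,Q}\co X_P\to X_Q$, and $\xi_{Q,R}\cdot\xi_{P,Q}=\xi_{P,R}$ by coassociativity and counitality.

A monotone map $g$ and a decomposition $Q$ of its codomain give $g_Q\co X_{g^{-1}Q}\to X_Q$, by applying $X$ on each interval. Naturality of comultiplication gives
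\[
\xi_{Q,R}\cdot g_Q=g_R\cdot\xi_{g^{-1}Q,\,g^{-1}R}.
\]
Now $g$ is a morphism $P\to Q$ of $\Nec$ exactly when $g^{-1}Q$ refines $P$. We then put $X(g)=g_Q\cdot\xi_{P,g^{-1}Q}$. For $h\co Q\to R$, the displayed equation gives
\[
X(h)\cdot X(g)=h_R\cdot g_{h^{-1}R}\cdot\xi_{g^{-1}Q,\,(hg)^{-1}R}\cdot\xi_{P,g^{-1}Q}=X(hg).
\]
Identities and concatenation are preserved by construction.
\end{proof}

\subsection{Universal measurings of monads}
A monad $a$ on $A$ determines a strong monoidal functor $n\mapsto a^{\circ n}$ on $\mathbf{\Delta}_+$. We write $\mu^{(n)}\co a^{\circ n}\to a$ for the $n$-fold multiplication. If $F$ is unitary, Lemma~\ref{lem:diagram} applies to $X(n)=F(a^{\circ n})$.

\begin{prop}\label{prop:necklace}
Let $F\co\dcC\to\dcD$ be unitary, let $\dcD$ have stable local $\Nec$-colimits, and let $a$ be a monad in $\dcC$. Then
\[
t=\colim_{(n_1,\dots,n_k)\in\Nec}F(a^{\circ n_1})\circ\dots\circ F(a^{\circ n_k})
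\]
is a monad, and the coprojection $\pi\co Fa\to t$ at $(1)$ is a generating $F$-measuring. It is $G$-universal for every oplax $G$ which preserves local $\Nec$-colimits. In particular, it is universal.
\end{prop}

\begin{proof}
Let $j_S\co X(S)\to t$ be the coprojections. By stability, $t\circ t$ is the colimit of the $X(S)\circ X(T)$, and similarly for $t\circ t\circ t$. Hence the equations $\mu\cdot(j_S\circ j_T)=j_{S+T}$ and $\eta=j_\varnothing$ define a monad structure.

The morphisms $(1)\leftarrow(2)\to(1,1)$ and $\varnothing\to(1)$ of $\Nec$ give
\[
\pi\cdot F\mu=j_{(2)}=\mu\cdot(\pi\circ\pi)\cdot\xi,\qquad\pi\cdot F\eta=\eta\cdot\upsilon ,
\]
so $\pi$ is a measuring. We have $j_{(n)}=\pi\cdot F\mu^{(n)}$, and each $j_S$ is a finite product of such cells. The colimit is strong, so $\pi$ is generating.

Let $\phi\co a\to d$ be a $GF$-measuring over $f$. Write $*$ and $\epsilon_f$ for $G$-convolution and its unit, and put $\phi_n=\phi\cdot GF\mu^{(n)}\co GX(n)\to d$. By~\eqref{eq:conv-natural}, \eqref{eq:conv-composite} and the monad axioms,
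\[
\phi_0=\epsilon_f,\qquad\phi_{m+n}=(\phi_m*\phi_n)\cdot G\xi,\qquad\phi_m\cdot GX(g)=\phi_n\quad(g\co n\to m\text{ in }\mathbf{\Delta}_+).
\]
For a decomposition $P$, let $\phi_P=\phi_{|P_1|}*\dots*\phi_{|P_k|}\co GX_P\to d$. By the first equation, empty intervals make no difference. The other two give
\[
\phi_Q\cdot G\xi_{P,Q}=\phi_P,\qquad\phi_Q\cdot Gg_Q=\phi_{g^{-1}Q}.
\]
Thus the $\phi_S$ form a cocone over $f$ on $GX$. As $G$ preserves the colimit, there is a unique $\chi\co Gt\to d$ over $f$ with $\chi\cdot Gj_S=\phi_S$. It satisfies $\chi\cdot G\pi=\phi$ and $\chi\cdot G\eta=\epsilon_f$, and
\[
\chi\cdot G\mu\cdot G(j_S\circ j_T)=\phi_{S+T}=\phi_S*\phi_T=(\chi*\chi)\cdot G(j_S\circ j_T).
\]
Using preservation in $T$ and then in $S$, we get $\chi\cdot G\mu=\chi*\chi$. So $\chi$ is a $G$-measuring.

Finally, let $\chi'$ be any $G$-measuring with $\chi'\cdot G\pi=\phi$. Then $\chi'\cdot Gj_\varnothing=\epsilon_f$, $\chi'\cdot Gj_{(n)}=\phi_n$ and $\chi'\cdot Gj_{S+T}=(\chi'\cdot Gj_S)*(\chi'\cdot Gj_T)$. Hence $\chi'=\chi$.
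\end{proof}

\subsection{The monoidal structure on $\Mnd(\dcC)$}
Let $\dcC$ be oplax monoidal, and write $F\bxt G$ for the composite of $F\times G$ with $\bxt$. A \emph{word} is an oplax double functor $\dcC^n\to\dcC$ built from $1=1_\dcC$ and $I$ by this operation, possibly with the variables permuted. It is a \emph{comb} if only the operations $F\mapsto F\bxt1$ and $F\mapsto1\bxt F$ are used.

Suppose that every pair of monads has a universal $\bxt$-measuring $\pi\co(a,b)\to a\otimes b$. Then $\otimes$ is a functor and $\pi$ is natural. Each word $W$ has a counterpart on monads, built from $\otimes$ and $\Delta_I$. There is a $W$-measuring $\pi^W$ into this counterpart, defined by
\[
\pi^1=1,\qquad\pi^I=\iota,\qquad\pi^{F\bxt G}=\pi\cdot(\pi^F\bxt\pi^G).
\]

\begin{defi}
We say that $\dcC$ has \emph{coherent commuting tensor products} if every pair of monads has a universal $\bxt$-measuring, and $\pi^W$ is universal for every comb $W$ and every list of monads.
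\end{defi}

\begin{lem}\label{lem:monoidal}
If $\dcC$ has coherent commuting tensor products, then $(\Mnd(\dcC),\otimes,\Delta_I)$ is monoidal. It is braided or symmetric if $\dcC$ is.
\end{lem}

\begin{proof}
Let $\theta\co W\Rightarrow W'$ be a vertical transformation from a comb to a word. Then $\pi^{W'}\cdot\theta$ is a $W$-measuring, so there is a unique monad map $\tilde\theta$ with $\tilde\theta\cdot\pi^W=\pi^{W'}\cdot\theta$. The constraints of $\dcC$, its braiding, and their inverses all go between combs. They therefore induce natural isomorphisms. The equation relating $\tilde\theta$ to $\theta$ is preserved by composition and tensoring. Each coherence axiom compares two maps out of a comb which satisfy this equation for the same $\theta$, so it holds by uniqueness.
\end{proof}

\begin{thm}\label{thm:monads}
An oplax monoidal double category satisfying \textup{(U)} and \textup{(N)} has coherent commuting tensor products, given by~\eqref{eq:formula}. The universal $\bxt$-measurings are generating.
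\end{thm}

\begin{proof}
Proposition~\ref{prop:necklace} with $F=\bxt$ gives everything except coherence, which we prove by induction on combs. The measurings $\pi^1$ and $\pi^I$ are universal. Suppose that $\pi^F$ is universal. Then $(\pi^F,1)$ is a universal measuring for the unitary double functor $F\times1$. It is therefore isomorphic to the one in Proposition~\ref{prop:necklace}, and so is $\bxt$-universal. Since $\pi$ is universal, so is $\pi\cdot(\pi^F\bxt1)$. The case of $1\bxt F$ is the same.
\end{proof}

\section{The commuting tensor product of bimodules}\label{sec:bimodules}

In the first two subsections, all double categories have stable local reflexive coequalisers, and $F$ and $G$ are oplax double functors which preserve them.

\subsection{Universal measurings of bimodules}

\begin{lem}\label{lem:free}
Let $\phi\co a\to c$ and $\psi\co b\to d$ be $G$-measurings over $f$ and $g$. Restriction along $G(\eta\circ1\circ\eta)$ is a bijection from $G$-measurings $b\circ x\circ a\to r$ over $(\phi,\psi)$, out of a free bimodule, to cells $Gx\to r$ over $(f,g)$. Its inverse is $\theta_0\mapsto\psi*\theta_0*\phi$.
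\end{lem}

\begin{proof}
The cell $\psi*\theta_0*\phi$ restricts to $\epsilon_g*\theta_0*\epsilon_f=\theta_0$. It is a measuring because $\psi\cdot G\mu=\psi*\psi$ and $\phi\cdot G\mu=\phi*\phi$. Conversely, the identity of $b\circ x\circ a$ equals $\nu\cdot(1\circ(\eta\circ1\circ\eta)\circ1)$. So a measuring with restriction $\theta_0$ equals $\psi*\theta_0*\phi$.
\end{proof}

\begin{prop}\label{prop:bimodule}
Let $\pi_a\co a\to F_!a$ and $\pi_b\co b\to F_!b$ be universal $F$-measurings, and let $p\co a\tor b$ be a bimodule. There are a bimodule $F_!p\co F_!a\tor F_!b$ and a measuring $\pi_p\co p\to F_!p$ over $(\pi_a,\pi_b)$ with the following property. For every $G$, all $G$-measurings $\phi\co F_!a\to c$ and $\psi\co F_!b\to d$, and every $r\co c\tor d$, the map $\theta\mapsto\theta\cdot G\pi_p$ is a bijection
\[
\{G\text{-measurings }F_!p\to r\text{ over }(\phi,\psi)\}\cong\{GF\text{-measurings }p\to r\text{ over }(\phi\cdot G\pi_a,\psi\cdot G\pi_b)\}.
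\]
\end{prop}

\begin{proof}
Write $Lx=F_!b\circ x\circ F_!a$ for the free bimodule on $x$. Consider the bimodule maps $d_0,d_1$ in
\begin{equation}\label{eq:coequaliser}
LF(b\circ p\circ a)\rightrightarrows LFp\longrightarrow F_!p
\end{equation}
whose restrictions to $F(b\circ p\circ a)$ are $(\eta\circ1\circ\eta)\cdot F\nu$ and $(\pi_b\circ1\circ\pi_a)\cdot\xi$. They have the common section $LF(\eta\circ1\circ\eta)$. Let $F_!p$ be their coequaliser, and let $\pi_p$ be the composite $Fp\to LFp\to F_!p$.

This coequaliser is preserved by horizontal composition and by $G$. So measurings $F_!p\to r$ over $(\phi,\psi)$ correspond to measurings $\theta\co LFp\to r$ with $\theta\cdot Gd_0=\theta\cdot Gd_1$. By Lemma~\ref{lem:free}, we have $\theta=\psi*\theta_0*\phi$ for a unique $\theta_0\co GFp\to r$, and the equation can be tested on $GF(b\circ p\circ a)$. There it reads
\[
\theta_0\cdot GF\nu=\bigl((\psi\cdot G\pi_b)*\theta_0*(\phi\cdot G\pi_a)\bigr)\cdot G\xi .
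\]
By~\eqref{eq:conv-composite}, this says that $\theta_0$ is a $GF$-measuring. Taking $G=1$ and the identity of $F_!p$ shows that $\pi_p$ is itself a measuring.
\end{proof}

We call a measuring over $(\pi_a,\pi_b)$ \emph{universal} if it has this property for $G=1$. It is then isomorphic to $\pi_p$, so it has the property for every $G$.

\subsection{Lifting oplax double functors}

\begin{defi}
A \emph{lifting} of $F\co\dcC\to\dcD$ is an oplax double functor $\tilde F\co\Bim(\dcC)\to\Bim(\dcD)$, acting as $F$ on underlying objects and vertical maps, together with globular cells $\pi_p\co Fp\to\tilde Fp$ of $\dcD$ which are natural in $p\in\Bim(\dcC)_1$. Writing $\pi_a=\tilde\upsilon\cdot\pi_{\id_a}\co Fa\to\tilde Fa$, we require
\begin{equation}\label{eq:lifting}
\tilde\xi\cdot\pi_{q\bullet p}\cdot Fe=e\cdot(\pi_q\circ\pi_p)\cdot\xi,\qquad\pi_a\cdot F\eta=\eta\cdot\upsilon .
\end{equation}
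\end{defi}

\begin{lem}\label{lem:liftings}
In any lifting, each $\pi_a$ is a measuring, and each $\pi_p$ is a measuring over $(\pi_a,\pi_b)$. Products of liftings are liftings. So are composites, with $\pi^{GF}=\pi^G\cdot G\pi^F$ on both bimodules and monads.
\end{lem}

\begin{proof}
Let $\ell\co\id_b\bullet p\to p$ be the unit constraint, so that $\ell\cdot e=\lambda$. Precomposing the counit axiom $\tilde F\ell=\ell\cdot(\tilde\upsilon\bullet1)\cdot\tilde\xi$ with $\pi\cdot Fe$ gives $\pi_p\cdot F\lambda=\pi_b*\pi_p$. The case of $\rho$ is similar. Taking $p=\id_a$ and composing with $\tilde\upsilon$ gives $\pi_a\cdot F\mu=\pi_a*\pi_a$.

Products are clear. For composites, naturality of $\pi^G$ and~\eqref{eq:lifting} give
\begin{align*}
\tilde\xi^G\cdot\tilde G\tilde\xi^F\cdot\pi^G\cdot G\pi^F\cdot GFe
&=\tilde\xi^G\cdot\pi^G\cdot Ge\cdot G(\pi^F\circ\pi^F)\cdot G\xi^F\\
&=e\cdot(\pi^{GF}\circ\pi^{GF})\cdot\xi^G\cdot G\xi^F .
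\end{align*}
Naturality of $\pi^G$ at $\tilde\upsilon^F$ gives $\pi_a^{GF}=\pi^G_{\tilde Fa}\cdot G\pi^F_a$. This is a measuring, so it satisfies the second equation of~\eqref{eq:lifting}.
\end{proof}

We call a lifting \emph{universal} if all the $\pi_a$ and $\pi_p$ are universal. By Proposition~\ref{prop:bimodule}, a composite of universal liftings is universal as soon as its measurings of monads are universal.

\begin{prop}\label{prop:lifting}
If every monad has a universal $F$-measuring, then $F$ has a universal lifting $F_!$. If $F$ is unitary and these measurings are generating, then $F_!$ is unitary.
\end{prop}

\begin{proof}
Universality makes $a\mapsto F_!a$ and $p\mapsto F_!p$ into functors for which $\pi$ is natural. The cell $\pi_a$ is a measuring $\id_a\to\id_{F_!a}$, and so defines $\tilde\upsilon$ with $\tilde\upsilon\cdot\pi_{\id_a}=\pi_a$.

Let $p\co a\tor b$ and $q\co b\tor c$, and put $w=e\cdot(\pi_q\circ\pi_p)\cdot\xi$. Since $\pi_q$ and $\pi_p$ are measurings,
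\[
w\cdot F(\rho\circ1)=e\cdot(\rho\circ1)\cdot(\pi_q\circ\pi_b\circ\pi_p)\cdot\xi=e\cdot(1\circ\lambda)\cdot(\pi_q\circ\pi_b\circ\pi_p)\cdot\xi=w\cdot F(1\circ\lambda).
\]
Hence $w=w'\cdot Fe$ for a unique $w'\co F(q\bullet p)\to F_!q\bullet F_!p$. In the same way, $w\cdot F(\lambda\circ1)=\pi_c*w$ and $w\cdot F(1\circ\rho)=w*\pi_a$. Cancelling the coequalisers $F(1\circ e)$ and $F(e\circ1)$ shows that $w'$ is a measuring over $(\pi_a,\pi_c)$. It therefore induces $\tilde\xi$ satisfying~\eqref{eq:lifting}.

Two bimodule cells out of $F_!(q\bullet p)$ with the same boundary are equal if they agree on $\pi\cdot Fe$, and similarly for triple composites. We check the axioms in this way. The two sides of the naturality square of $\tilde\xi$ at $(\theta',\theta)$ become $e\cdot((\pi\cdot F\theta')\circ(\pi\cdot F\theta))\cdot\xi$. The two sides of coassociativity become $e\cdot(e\circ1)\cdot(\pi\circ\pi\circ\pi)\cdot\xi$. The counit axioms become the measuring equations for $\pi_p$, as in Lemma~\ref{lem:liftings}. Naturality of $\tilde\upsilon$ follows from that of $\pi_a$.

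For the last claim, put $t=F_!a$. It suffices to show that $\pi_a\co\id_a\to\id_t$ is a universal measuring of bimodules. Let $\chi,\chi'$ be monad maps out of $t$, and let $\theta\co\id_a\to r$ be a measuring over $(\chi\cdot\pi_a,\chi'\cdot\pi_a)$. Define
\[
\theta_0=\theta\cdot F\eta\cdot\upsilon^{-1},\qquad l_1=\lambda\cdot(\chi'\circ\theta_0),\qquad l_2=\rho\cdot(\theta_0\circ\chi).
\]
The cells $l_1,l_2\co t\to r$ satisfy $l_i\cdot\eta=\theta_0$. Precomposing the measuring equations for $\theta$ with $F(1\circ\eta)$ and $F(\eta\circ1)$ gives $l_i\cdot\pi_a=\theta$. If $l_1$ and $l_2$ agree on $u$ and on $v$, then
\[
l_1\cdot\mu\cdot(u\circ v)=\nu\cdot\bigl((\chi'\cdot u)\circ\theta_0\circ(\chi\cdot v)\bigr)=l_2\cdot\mu\cdot(u\circ v).
\]
As $\pi_a$ is generating, $l_1=l_2$. This cell is a bimodule cell $\id_t\to r$, since $l_1$ respects the left action and $l_2$ the right action. It is the only factorisation of $\theta$, because a bimodule cell out of $\id_t$ is determined by its restriction along $\eta=\pi_a\cdot F\eta\cdot\upsilon^{-1}$.
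\end{proof}

Let $\theta\co F\Rightarrow G$ be a vertical transformation. A vertical transformation $\tilde\theta$ between liftings of $F$ and $G$ \emph{lies over} $\theta$ if each $\tilde\theta_a$ is over $\theta_A$ and $\tilde\theta_p\cdot\pi^F_p=\pi^G_p\cdot\theta_p$. This relation is preserved by vertical composition and products. By naturality of $\pi$ and $\theta$, it is also preserved by whiskering with liftings on either side.

\begin{prop}\label{prop:transformations}
Let $F_!$ be a universal lifting of $F$ and $\tilde G$ any lifting of $G$. Every $\theta\co F\Rightarrow G$ has a unique $\tilde\theta\co F_!\Rightarrow\tilde G$ lying over it.
\end{prop}

\begin{proof}
Compatibility with $\tilde\upsilon$ forces $\tilde\theta_a\cdot\pi^F_a=\pi^G_a\cdot\theta_a$. The cells $\pi^G_a\cdot\theta_a$ and $\pi^G_p\cdot\theta_p$ are $F$-measurings by Lemma~\ref{lem:liftings}. So $\tilde\theta_a$ and $\tilde\theta_p$ exist uniquely. By universality they are natural and compatible with $\tilde\upsilon$. Finally, both $\tilde\xi^G\cdot\tilde\theta_{q\bullet p}$ and $(\tilde\theta_q\bullet\tilde\theta_p)\cdot\tilde\xi^F$ become
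\[
e\cdot\bigl((\pi^G_q\cdot\theta_q)\circ(\pi^G_p\cdot\theta_p)\bigr)\cdot\xi^F
\]
after precomposition with $\pi^F\cdot Fe$. Hence they are equal.
\end{proof}

\subsection{The oplax monoidal structure on $\Bim(\dcC)$}

\begin{prop}\label{prop:criterion}
Let $\dcC$ satisfy \textup{(R)} and have coherent commuting tensor products. Then the universal liftings $\otimes=\bxt_!$ and $I_!$ make $\Bim(\dcC)$ oplax monoidal. It is braided or symmetric if $\dcC$ is. It is unitary if $\dcC$ is unitary and the universal $\bxt$-measurings are generating.
\end{prop}

\begin{proof}
Every word preserves local reflexive coequalisers. By Lemma~\ref{lem:liftings}, it has a lifting built from $\otimes$ and $I_!$. For a comb this lifting is universal, by induction using coherence and the observation after that lemma. By Proposition~\ref{prop:transformations}, the constraints and braiding of $\dcC$ lift uniquely to vertical transformations. So do their inverses, and hence the lifts are invertible. The two sides of each coherence axiom are transformations out of the lifting of a comb, and they lie over the same transformation. They are equal by uniqueness. The last claim follows from Proposition~\ref{prop:lifting}.
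\end{proof}

\begin{thm}\label{thm:main}
Let $\dcC$ be an oplax monoidal double category satisfying \textup{(U)}, \textup{(N)} and \textup{(R)}. Then $\Bim(\dcC)$ is an oplax monoidal double category, with unit $\Delta_I$ and with tensor product given on monads by~\eqref{eq:formula}. Moreover:
\begin{enumerate}[(i)]
\item it is braided or symmetric if $\dcC$ is;
\item it again satisfies \textup{(U)}, \textup{(N)} and \textup{(R)};
\item every lifting of $\bxt$ receives a unique transformation from $\otimes$ lying over the identity.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{thm:monads} and Proposition~\ref{prop:criterion} give the structure, part~(i) and (U). The stable local colimits of $\Bim(\dcC)$ are computed in $\dcC$. By~\eqref{eq:coequaliser}, $p\otimes q$ is a coequaliser of functors of $(p,q)$ which preserve $\Nec$-colimits and reflexive coequalisers in each variable. This gives (N) and (R). Part~(iii) is a case of Proposition~\ref{prop:transformations}.
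\end{proof}

\section{Closure}\label{sec:closure}

In this section $\dcC$ is oplax monoidal and left closed, and satisfies (I), (III), (IV) and (VII). Convolution is taken with respect to $\bxt$ unless stated otherwise.

\subsection{The internal hom of monads}
Fix monads $b$ on $B$ and $c$ on $C$. The first step is the argument of~\cite[\S3.3]{GGV}, applied to measurings.

\begin{lem}
The functor sending $X\in\dcC_0$ to the set of $\bxt$-measurings $(\Delta_X,b)\to c$ is represented by an object $H$.
\end{lem}

\begin{proof}
For $y\co B\tor B$, cells $\id_X\bxt y\to c$ correspond to maps $X\to T\langle y,c\rangle$. Those with equal vertical sides are represented by the equaliser $E(y)$ of the two projections $T\langle y,c\rangle\rightrightarrows\langle B,C\rangle$. The two sides of each measuring equation are natural in $X$. They therefore give parallel pairs $E(b)\rightrightarrows E(b\circ b)$ and $E(b)\rightrightarrows E(\id_B)$. Take $H$ to be their joint equaliser.
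\end{proof}

Let $\omega\co\id_H\bxt b\to c$ be the universal element, lying over $h\co H\bxt B\to C$. For $k\co X\to H$, put $\omega_k=\omega\cdot(\id_k\bxt1)$ and $h_k=h\cdot(k\bxt1)$. We use primes for the same data attached to a second pair of monads $b',c'$.

Let $y\co B\tor B'$ and $z\co C\tor C'$. Define a presheaf $P_{y,z}$ on $\dcC_1$ as follows. An element at $x\co X\tor X'$ consists of maps $k\co X\to H$ and $k'\co X'\to H'$ and a cell $x\bxt y\to z$ over $(h_k,h'_{k'})$.

\begin{lem}\label{lem:representable}
Consider finitely many parallel pairs of natural maps $P_{y,z}\rightrightarrows P_{y_i,z}$ which leave $k$ and $k'$ unchanged. Their joint equaliser is represented by some $w\co H\tor H'$, in such a way that elements with given $k,k'$ correspond to cells $x\to w$ over $(k,k')$.
\end{lem}

\begin{proof}
The presheaf $P_{y,z}$ is represented in this way by the cartesian lift of $\langle y,z\rangle$ along the transposes of $h$ and $h'$. By the Yoneda lemma, the given maps are induced by globular cells. Their joint local equaliser is strong by fibrancy, so it is the required $w$.
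\end{proof}

\begin{prop}\label{prop:hom-monads}
There are a monad $[b,c]$ on $H$ and a $\bxt$-measuring $\ev\co([b,c],b)\to c$ with the following property. For every unitary $F\co\dc{A}\to\dcC$ and every monad $a$ in $\dc{A}$, the map $\chi\mapsto\ev\cdot(\chi\bxt1)$ is a bijection from $F$-measurings $a\to[b,c]$ to $(F\bxt1)$-measurings $(a,b)\to c$.
\end{prop}

\begin{proof}
Given $k,k'$ into $H$, call a cell $\gamma\co x\bxt\id_B\to c$ over $(h_k,h_{k'})$ \emph{central} if $\gamma*\omega_k=\omega_{k'}*\gamma$ as cells $x\bxt b\to c$. By Lemma~\ref{lem:representable}, central cells are represented by some $[b,c]\co H\tor H$, with universal central cell $\kappa$. The unit $\epsilon_h$ is central. So is $\kappa*\kappa$, because $\kappa*\kappa*\omega=\kappa*\omega*\kappa=\omega*\kappa*\kappa$. We may therefore define globular cells $\mu$ and $\eta$ by
\begin{equation}\label{eq:hom-structure}
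\kappa\cdot(\mu\bxt1)=\kappa*\kappa,\qquad\kappa\cdot(\eta\bxt1)=\epsilon_h .
\end{equation}
They make $[b,c]$ a monad, since convolution is associative and unital. By Lemma~\ref{lem:commuting}, $\ev=\kappa*\omega$ is a measuring.

By the same lemma, an $(F\bxt1)$-measuring $\phi\co(a,b)\to c$ is a commuting pair $(\phi_1,\phi_2)$. As $\upsilon^F$ is invertible, the measuring $\phi_2$ equals $\omega_k\cdot(\upsilon^F\bxt1)$ for a unique $k\co FA\to H$. By~\eqref{eq:conv-composite} and counitality of $F$, commutativity becomes $\phi_1*\omega_k=\omega_k*\phi_1$. It thus says that $\phi_1=\kappa\cdot(\chi\bxt1)$ for a unique cell $\chi\co Fa\to[b,c]$ over $k$. By~\eqref{eq:hom-structure}, $\phi_1$ is a measuring exactly when $\chi$ is. Finally, $\ev\cdot(\chi\bxt1)=\phi_1*\omega_k=\phi$.
\end{proof}

\subsection{The internal hom of bimodules}

\begin{prop}\label{prop:hom-bimodules}
Let $q\co b\tor b'$ and $r\co c\tor c'$ be bimodules. There are a bimodule $[q,r]\co[b,c]\tor[b',c']$ and a measuring $\zeta\co([q,r],q)\to r$ over $(\ev,\ev')$ with the following property. For every bimodule $p$, composition with $\zeta$ is a bijection from bimodule cells $p\to[q,r]$ to $\bxt$-measurings $(p,q)\to r$.
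\end{prop}

\begin{proof}
Call a cell $\theta\co x\bxt q\to r$ over $(h_k,h'_{k'})$ \emph{equivariant} if
\[
\theta\cdot(1\bxt\rho)=\theta*\omega_k,\qquad\theta\cdot(1\bxt\lambda)=\omega'_{k'}*\theta .
\]
By Lemma~\ref{lem:representable}, these cells are represented by some $[q,r]\co H\tor H'$, with universal equivariant cell $\zeta$. The cell $\kappa'*\zeta$ is equivariant, since
\[
(\kappa'*\zeta)\cdot(1\bxt\rho)=\kappa'*\zeta*\omega,\qquad(\kappa'*\zeta)\cdot(1\bxt\lambda)=\kappa'*\omega'*\zeta=\omega'*\kappa'*\zeta .
\]
Similarly $\zeta*\kappa$ is equivariant. Define actions on $[q,r]$ by $\zeta\cdot(\lambda\bxt1)=\kappa'*\zeta$ and $\zeta\cdot(\rho\bxt1)=\zeta*\kappa$. The bimodule axioms follow from~\eqref{eq:hom-structure} and the laws of convolution.

Let $p\co a\tor a'$. By Proposition~\ref{prop:hom-monads}, measurings $\phi\co(a,b)\to c$ and $\psi\co(a',b')\to c'$ correspond to monad maps $\chi\co a\to[b,c]$ over $k$ and $\chi'\co a'\to[b',c']$ over $k'$. Here $\phi_1=\kappa\cdot(\chi\bxt1)$ and $\phi_2=\omega_k$, and likewise for $\psi$. Cells $\bar\theta\co p\to[q,r]$ over $(k,k')$ correspond to the cells $\theta=\zeta\cdot(\bar\theta\bxt1)$ which satisfy the last two equations of Lemma~\ref{lem:commuting}(ii). By the definition of the actions, $\bar\theta$ is a bimodule cell over $(\chi,\chi')$ exactly when $\theta$ satisfies the first two. This is the required bijection. Taking $\bar\theta=1$ shows that $\zeta$ is a measuring.
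\end{proof}

\subsection{The closed structure on $\Bim(\dcC)$}

\begin{thm}\label{thm:closed}
Let $\dcC$ be an oplax monoidal left closed double category satisfying \textup{(I)}, \textup{(III)}, \textup{(IV)} and \textup{(VII)}. Suppose that it satisfies the hypotheses of Theorem~\ref{thm:main}, or just those of Proposition~\ref{prop:criterion}. Then $\Bim(\dcC)$ is left closed.
\end{thm}

\begin{proof}
Monad maps $a\otimes b\to c$ are measurings $(a,b)\to c$, and hence monad maps $a\to[b,c]$. Bimodule cells $p\otimes q\to r$ are measurings $(p,q)\to r$, and hence bimodule cells $p\to[q,r]$. The source and target of $[q,r]$ are $[b,c]$ and $[b',c']$, and $\zeta$ lies over $(\ev,\ev')$. So source and target strictly preserve homs and evaluation maps.
\end{proof}

In the symmetric closed case, the colimits used in~\cite{GGV} can take the place of (N).

\begin{thm}\label{thm:strengthened}
Let $\dcC$ be a symmetric unitary oplax monoidal closed double category satisfying \textup{(I)} and \textup{(III)--(VIII)}. Then $\dcC$ has coherent commuting tensor products, and $\Bim(\dcC)$ is a symmetric unitary oplax monoidal closed double category.
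\end{thm}

\begin{proof}
We verify the hypotheses of Proposition~\ref{prop:criterion}, after which Theorem~\ref{thm:closed} gives closure. Globular cells $x\bxt y\to z$ correspond to cells $x\to\langle y,z\rangle$ with a fixed boundary. Since local colimits are strong, $(-)\bxt y$ preserves them. With symmetry and (VIII), this gives (R).

By fibrancy, the free monads of (V) are free with respect to cells over arbitrary vertical maps, and the coequalisers of (VI) are coequalisers in $\Mnd(\dcC)$~\cite[Proposition~2.2.6 and Lemma~2.4.4]{GGV}. Let $j\co a\bxt b\to t_0$ be the free monad. For a monad map $\chi$ out of $t_0$, the cell $\chi\cdot j$ is a measuring exactly when $\chi$ coequalises the pairs
\[
\bigl(j\cdot(\mu\bxt\mu),\ j*j\bigr)\qquad\text{and}\qquad\bigl(j\cdot(\eta\bxt\eta),\ \epsilon_1\bigr).
\]
Extend each pair to monad maps out of a free monad, and coequalise the pairs in turn. The result is a universal measuring $\pi\co(a,b)\to t$.

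Next let $F$ be a comb for which $\pi^F\co a\to s$ is universal. By Proposition~\ref{prop:hom-monads}, there are bijections between $\bxt$-measurings $(s,b)\to c$, monad maps $s\to[b,c]$, $F$-measurings $a\to[b,c]$, and $(F\bxt1)$-measurings $(a,b)\to c$. Their composite is precomposition with $\pi^F\bxt1$. So $\pi^{F\bxt1}$ is universal, and by symmetry so is $\pi^{1\bxt F}$. Coherence follows by induction.

Finally, we show that $\pi$ is generating. Let $l_1,l_2$ be as in Definition~\ref{def:universal}(ii). Factor them through a cartesian lift, and let $m\co t'\to t$ be the local equaliser of the resulting globular cells. Then $\eta$, $\pi$ and $\mu\cdot(m\circ m)$ factor through the monomorphism $m$. So $t'$ is a submonad, and $\pi$ factors through it by a measuring. By universality $m$ has a section, and hence $l_1=l_2$.
\end{proof}

\section{Necessity of the assumptions}\label{sec:necessity}

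We shall use the following source of examples. Let $M$ be a commutative monoid, and let $(\ca{E}_m)_{m\in M}$ be monoidal categories, terminal at the unit of $M$. Suppose given oplax monoidal functors $\bxt\co\ca{E}_m\times\ca{E}_n\to\ca{E}_{mn}$ with invertible counits, which are strictly associative, commutative and unital. These data define a symmetric unitary oplax monoidal double category, which we call \emph{graded}. Its objects are the elements of $M$, its vertical maps are identities, and its only non-empty hom-categories are $\dcC[m,m]=\ca{E}_m$. A double category with only identity vertical maps is fibrant.

\subsection{Necklace colimits}
Let $\Phi$ be a class of small categories containing the reflexive pair. Call $\dcC$ \emph{$\Phi$-admissible} if it is symmetric unitary oplax monoidal and has stable local $\Phi$-colimits, preserved by $\bxt$ in each variable. Condition~(iii) below says that $\Nec$ lies in the saturation of $\Phi$ in the sense of Albert and Kelly~\cite{AK}.

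\begin{thm}\label{thm:optimal}
The following are equivalent.
\begin{enumerate}[(i)]
\item Every $\Phi$-admissible $\dcC$ has coherent commuting tensor products, and they make $\Bim(\dcC)$ symmetric unitary oplax monoidal.
\item In every $\Phi$-admissible $\dcC$, every pair of monads has a universal $\bxt$-measuring.
\item Every category with $\Phi$-colimits has $\Nec$-colimits, and every functor between such categories which preserves $\Phi$-colimits also preserves $\Nec$-colimits.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (iii) and let $\dcC$ be $\Phi$-admissible. Its hom-categories have $\Nec$-colimits, preserved by $\circ$ and $\bxt$ in each variable. They are strong, by (iii) applied to the functor $\dcC[A,B]\to\Set^\op$ sending $x$ to the set of cells $x\to z$ over $(f,g)$. So (N) holds, and Theorems~\ref{thm:monads} and~\ref{thm:main} give (i). Clearly (i) implies (ii).

Assume (ii). Let $M=\{I,P,A,B,\bot\}$, where $I$ is the unit, $PA=AP=B$, and every other product of two non-units is $\bot$. Put $\ca{E}_A=\mathbf{\Delta}_+$ and $\ca{E}_B=\Nec$, and let the other $\ca{E}_m$ be terminal. Define $\ca{E}_P\times\ca{E}_A\to\ca{E}_B$ by sending $n>0$ to the single bead $(n)$ and $0$ to $\varnothing$. Its comultiplication $(m+n)\to(m,n)$ is the identity on underlying ordinals. The other components of $\bxt$ are forced, and we obtain a graded double category.

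Form $\widehat\dcC$ by replacing every hom-category, including the empty ones, by its category of presheaves. Extend $\circ$ and $\bxt$ so as to be cocontinuous in each variable. Transformations between separately cocontinuous functors correspond to their restrictions to representables. In each structure cell and each axiom, every horizontal variable occurs exactly once on either side. Hence $\widehat\dcC$ is symmetric unitary oplax monoidal. Let $\dcC\subseteq\widehat\dcC$ have as hom-categories the closures of the representables under $\Phi$-colimits. Fixing one variable at a time, we see that $\dcC$ is closed under $\circ$ and $\bxt$. So it is $\Phi$-admissible.

Let $a$ be the monad on $A$ given by the monoid $1\in\mathbf{\Delta}_+$. For the pair $(\Delta_P,a)$, the diagram in Proposition~\ref{prop:necklace} is the Yoneda embedding of $\Nec$. So the universal measuring in $\widehat\dcC$ takes values in the terminal presheaf $\top$. Let $\pi\co(\Delta_P,a)\to t$ be universal in $\dcC$. It factors through a monad map $\top\to t$. The composite $t\to\top\to t$ is then a monad map fixing $\pi$, and so is the identity. Thus $\top\cong t$ lies in the closure of the representables under $\Phi$-colimits.

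Now let $G\co\ca{K}\to\ca{L}$ be a functor as in (iii), and let $D\co\Nec\to\ca{K}$. Consider the presheaves $w$ such that the $w$-weighted colimit of $D$ exists and is preserved by $G$. They include the representables and are closed under $\Phi$-colimits. So they include $\top$, whose weighted colimit is $\colim D$.
\end{proof}

\subsection{Preservation of colimits}

\begin{prop}\label{prop:dihedral}
There is a symmetric normal oplax monoidal double category which satisfies \textup{(I)--(VIII)} and \textup{(R)}, has stable local $\Nec$-colimits and has all universal $\bxt$-measurings, but contains monads with $(a\otimes b)\otimes c\not\cong a\otimes(b\otimes c)$.
\end{prop}

\begin{proof}
Let $M$ consist of the subsets of $\{1,2,3\}$ and an absorbing element $\bot$. The product of two subsets is their union if they are disjoint, and is $\bot$ otherwise. Let $\ca{E}_1$, $\ca{E}_2$ and $\ca{E}_{123}$ be the poset $\{0<1\}$ under maximum. Let $\ca{E}_{12}$ be the poset of those subsets of the infinite dihedral group $D=\langle s,t\mid s^2=t^2=1\rangle$ which contain $1$, under multiplication of subsets. Let the other $\ca{E}_m$ be terminal.

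For $x\in\ca{E}_1$ and $y\in\ca{E}_2$, put $x\bxt y=y\bxt x=\{1,s^x,t^y\}$. The product of $Z\in\ca{E}_{12}$ with the object of $\ca{E}_3$, in either order, is $1$ if $Z$ is infinite and $0$ otherwise. Every other product of two factors of non-unit degree is the monoidal unit of its target. These maps are oplax monoidal and preserve units. They are associative, since $x\bxt y$ is finite and so every triple product of degrees $1,2,3$ is $0$. The structure is normal, because $\{1,s\}$ and $\{1,t\}$ are subgroups and $ZZ'$ is infinite exactly when $Z$ or $Z'$ is.

Each $\ca{E}_m$ is a complete lattice in which composition preserves non-empty joins and monads are closed under meets. Its unit is its least element, which gives (IV). The remaining conditions follow at once. A measuring is just an inequality $a\bxt b\leq c$, so $a\otimes b$ is the least monad above $a\bxt b$.

Take $a=1\in\ca{E}_1$, $b=1\in\ca{E}_2$, and let $c$ be the object of $\ca{E}_3$. Then $a\otimes b=D$, so $(a\otimes b)\otimes c=1$. On the other hand, $a\otimes(b\otimes c)=0$.
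\end{proof}

If we keep only the finite subsets in $\ca{E}_{12}$, then (U) and (R) still hold, but there is no measuring at all out of $(a,b)$. So reflexive coequalisers alone do not suffice.

\subsection{Unitarity}

\begin{prop}\label{prop:unitary-necessary}
Let $\dcC$ be oplax monoidal and left closed, satisfying \textup{(I)} and \textup{(V)}, and suppose that the free monad functors $\dcC[A,A]\to\Mnd_A(\dcC)$ reflect isomorphisms. If $\dcC$ has coherent commuting tensor products, then it is unitary.
\end{prop}

\begin{proof}
Let $F$ be $I$ or $\bxt$, let $A$ be an object of its domain, and put $B=FA$ and $g=F(\id_A)$. The cell $\upsilon\co g\to\id_B$ is a universal measuring $\Delta_A\to\Delta_B$. So coherence for the comb $1\bxt F$ says that precomposition with $1\bxt\upsilon$ is a bijection from $\bxt$-measurings $(t,\Delta_B)\to c$ to $(1\bxt F)$-measurings $(t,\Delta_A)\to c$.

Let $\ev\co\langle g,c\rangle\bxt g\to c$ be the evaluation cell. Using $(1\bxt F)$-convolution, the transposes of $\ev*\ev$ and $\epsilon$ make $\langle g,c\rangle$ a monad. The measurings $(t,\Delta_A)\to c$ are then the transposes of the monad maps $t\to\langle g,c\rangle$. The same holds for $\id_B$ in place of $g$.

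Take $t$ to be the free monad on $I_1$. The bijection now says that precomposition with $\upsilon$ identifies cells $\id_B\to c$ with cells $g\to c$, over each vertical map $f$. By the Yoneda lemma, the free monad functor inverts $\upsilon$. Hence $\upsilon$ is invertible.
\end{proof}

Suppose that $\dcC$ is symmetric and closed, satisfies (I) and (III)--(VIII), and has free monad functors which reflect isomorphisms. By this proposition and Theorem~\ref{thm:strengthened}, it has coherent commuting tensor products if and only if it is unitary.

\begin{ex}
Let $\ca{V}$ be the category of $\mathbb{N}$-graded sets. Form the double category of $\ca{V}$-matrices using the cartesian product; it satisfies (I)--(VIII) by~\cite[Lemma~6.1.2]{GGV}. Define $\bxt$ entrywise by $(X\bxt Y)_n=\sum_{i+j=n}X_i\times Y_j$, with $\xi$ induced by the product projections. This structure is symmetric oplax monoidal and closed. The free monad functors reflect isomorphisms, since a matrix is the summand of paths of length one in its free monad. But $I_1$ is not terminal, so $\iota$ is not invertible and the commuting tensor products are not coherent.
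\end{ex}

\section{Applications}\label{sec:applications}

\subsection{Internal categories and profunctors}
Monads and bimodules in $\Span(\ca{E})$ are the internal categories and internal profunctors in $\ca{E}$.

\begin{thm}\label{thm:internal}
Let $\ca{E}$ have pullbacks and pullback-stable countable sifted colimits. Every monoidal structure on $\ca{E}$ which preserves these colimits in each variable induces a unitary oplax monoidal structure on the double category of internal categories, functors and profunctors in $\ca{E}$. It is braided or symmetric if $\ca{E}$ is.
\end{thm}

\begin{proof}
The double category $\Span(\ca{E})$ is fibrant, and it satisfies (U) by Running Example~\ref{rex:spans}. Its local colimits are computed on the apexes of spans, so the hypotheses give (N) and (R). Apply Theorem~\ref{thm:main}.
\end{proof}

The condition on $\ca{E}$ holds in every Grothendieck topos. It also holds in every finitary variety of algebras, where pullbacks and sifted colimits are computed on underlying sets. The theorem thus covers the tensor product of abelian groups, for which $\Span(\ca{E})$ is not normal. It also covers the substitution product of symmetric sequences, which is neither braided nor cocontinuous in each variable.

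\subsection{Symmetric, affine, relevant and cartesian multicategories}
Let $\ca{V}$ be a complete and cocomplete cartesian closed category. It need not be locally presentable, so compactly generated spaces are allowed. Let $\ca{W}$ be the class of bijections, of injections, of surjections, or of all maps between finite sets. We use only that $\ca{W}$ contains the bijections and is closed under composition, finite sums and pullback along arbitrary maps. It is then closed under products.

For a set $B$, let $\ca{W}_B$ be the category of finite $B$-coloured sets and colour-preserving maps in $\ca{W}$. We define a double category $\Seq$ with vertical category $\Set$. A horizontal map $x\co A\tor B$ is a family of functors $x[-;i]\co\ca{W}_B\to\ca{V}$, for $i\in A$. A cell $x\to x'$ over $(f,g)$ is a natural family $x[S;i]\to x'[gS;fi]$, where $gS$ is $S$ recoloured along $g$.

We describe maps out of finite products in $\ca{V}$ by elements, and colimits by generators and relations. The identity $\id_A[-;i]$ is freely generated by one element whose arity is a singleton of colour $i$. The composite $(y\circ x)[-;i]$ has generators $t(v_s)_{s\in S}$ of arity $\sum_sT_s$. Here $t\in x[S;i]$ and $v_s\in y[T_s;j_s]$, with $j_s$ the colour of $s$. The relations are
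\begin{equation}\label{eq:relations}
t(\psi_sv_s)_{s\in S}=\Bigl(\sum_s\psi_s\Bigr)\,t(v_s)_{s\in S},\qquad(\varphi t)(v_r)_{r\in R}=\varphi_T\,t(v_{\varphi s})_{s\in S}.
\end{equation}
In these, the $\psi_s$ and $\varphi\co S\to R$ lie in $\ca{W}$, and $\varphi_T\co\sum_sT_{\varphi s}\to\sum_rT_r$ is the pullback of $\varphi$.

Products in $\ca{V}$ preserve colimits in each variable. Hence both bracketings of a triple composite are presented by three-level terms, with one family of relations for each level. This gives the associativity constraint. The Yoneda lemma gives the unit constraints, and the coherence axioms hold on generating terms.

For the four choices of $\ca{W}$, monads in $\Seq$ are the symmetric, affine, relevant and cartesian $\ca{V}$-multicategories. Injections act by weakening and surjections by contraction. Monad maps are the multifunctors which preserve this action.

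Following the arithmetic product of~\cite{DH,GGV1}, put $A\bxt A'=A\times A'$. Let $x\bxt x'$ have generators $t\bxt t'$ of arity $S\times S'$, for $t\in x[S;i]$ and $t'\in x'[S';i']$, subject to $\varphi t\bxt\varphi't'=(\varphi\times\varphi')(t\bxt t')$.

\begin{lem}\label{lem:seq}
The double category $\Seq$ is symmetric oplax monoidal and closed. It satisfies \textup{(U)}, \textup{(N)}, \textup{(R)}, \textup{(I)}, \textup{(III)}, \textup{(IV)} and \textup{(VII)}.
\end{lem}

\begin{proof}
The constraints for products in $\Set$ and $\ca{V}$ make $\bxt$ symmetric monoidal on horizontal maps and cells, with unit $\id_1$. The map $\id_A\bxt\id_{A'}$ is freely generated at each $(i,i')$ by one element of singleton arity. This gives an invertible $\upsilon$. Define
\[
\xi\bigl(t(v_s)_{s\in S}\bxt t'(v'_{s'})_{s'\in S'}\bigr)=(t\bxt t')(v_s\bxt v'_{s'})_{(s,s')\in S\times S'},
\]
using the diagonals of $\ca{V}$ and the bijection $\sum_sT_s\times\sum_{s'}T'_{s'}\cong\sum_{(s,s')}T_s\times T'_{s'}$. This bijection carries $(\sum\psi_s)\times1$ to $\sum(\psi_s\times1)$, and $\varphi_T\times1$ to $(\varphi\times1)_{T\times T'}$. So $\xi$ respects~\eqref{eq:relations} in the first variable, and likewise in the second.

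The formula is natural in all cells. Both sides of coassociativity send a pair of three-level terms to the term obtained by applying $\bxt$ at each level. Counitality is the case in which one level consists of identities. The associativity, unit and symmetry constraints of $\bxt$ commute with $\xi$ and $\upsilon$, since they act in the same way at each level. This gives the symmetric structure and (U).

Local limits and colimits are pointwise. The entries of $y\circ x$ and $x\bxt y$ are colimits of finite products of entries of $x$ and $y$. Finite products commute with sifted colimits in $\ca{V}$, so $\circ$ and $\bxt$ preserve them. The cartesian lift of $x'$ along $(f,g)$ is $x'[g-;f-]$. This gives (I), (N), (R) and (VII), and (III) is clear. For (IV), the Yoneda lemma identifies $Tx$ with the set of triples $(i,j,1\to x[\{j\};i])$.

Finally, let $y\co B\tor B'$ and $z\co C\tor C'$. Define $\langle y,z\rangle\co C^B\tor C'^{B'}$ by
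\[
\langle y,z\rangle[S;g]=\prod_{j\in B}\int_{R\in\ca{W}_{B'}}\bigl[\,y[R;j],\ z[\ev(S\times R);gj]\,\bigr].
\]
A cell $x\bxt y\to z$ over $(f,f')$ is a natural family $x[S;i]\times y[R;j]\to z[f'(S\times R);f(i,j)]$. Transposing in $\ca{V}$ identifies it with a cell $x\to\langle y,z\rangle$ over the transposes of $f$ and $f'$.
\end{proof}

By Lemma~\ref{lem:commuting}, a measuring $(a,b)\to c$ in $\Seq$ consists of a function $f\co A\times B\to C$ and multifunctors $f(-,j)\co a\to c$ and $f(i,-)\co b\to c$ extending it, such that
\[
f(t,j)\bigl(f(i_s,t')\bigr)_{s\in S}=f(i,t')\bigl(f(t,j_{s'})\bigr)_{s'\in S'}\qquad\text{for }t\in a[S;i],\ t'\in b[S';j].
\]
This is the interchange law. So $\otimes$ is the Boardman--Vogt tensor product when $\ca{W}$ consists of the bijections. When $\ca{W}$ consists of all maps, $\ca{V}=\Set$ and there is one colour, it is Freyd's tensor product of Lawvere theories.

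\begin{thm}\label{thm:multicats}
Let $\ca{V}$ be a complete and cocomplete cartesian closed category. The double categories of symmetric, of affine, of relevant and of cartesian $\ca{V}$-multicategories, with their multifunctors and bimodules, are symmetric unitary oplax monoidal closed under the commuting tensor product. In each case the tensor product of multicategories is given by~\eqref{eq:formula}.
\end{thm}

\begin{proof}
These double categories are the $\Bim(\Seq)$. Apply Theorems~\ref{thm:main} and~\ref{thm:closed}, using Lemma~\ref{lem:seq}.
\end{proof}

\begin{rmk}\label{rmk:closure}
For symmetric multicategories and locally presentable $\ca{V}$, the oplax monoidal structure is due to~\cite[Theorem~6.2.8]{GGV}. That statement includes closure, but the general results on which it rests construct internal homs only for monads. Proposition~\ref{prop:hom-bimodules} supplies them for bimodules. Closure in the sense of Definition~\ref{def:monoidal} does not restrict to one-object operads, although it appears in~\cite[Theorem~6.2.10]{GGV}. Among such operads the unit for $\otimes$ is initial, so $a\otimes(-)$ has no right adjoint unless $a$ is trivial.
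\end{rmk}

\end{document}
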